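# Probing light neutralinos from the full slepton doublet with displaced vertices at the high-luminosity LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the displaced-vertex search for a bino-like neutralino that is produced in slepton decays and decays through the R-parity-violating coupling $\lambda'_{111}$. The existing high-luminosity LHC projection decouples the sneutrino, although gauge invariance ties its mass to that of the left selectron. We derive an inequality that converts the published yields into lower bounds for the complete doublet, with no change of event selection. Under stated detector assumptions, the small-coupling yield grows by a factor of at least 7 for heavy neutralinos and hard prompt electrons. The reach in $\lambda'_{111}$ then improves by a factor of 2.6, or by 1.7 if we discard neutrino-mode vertices and displaced-electron triggers. The selectron mass reach rises from about 1.25 TeV to 1.5 TeV. When the sneutrino is lighter than the neutralino, a recast of existing CMS data excludes $4\times10^{-9}\le\lambda'_{111}\le4\times10^{-8}$ for sneutrino masses of 0.5–0.9 TeV.

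## 1 Introduction

In supersymmetry with R-parity violation (RPV), a small coupling can make the lightest supersymmetric particle (LSP) decay at a macroscopic distance from the collision point. Displaced vertices (DVs) therefore test couplings far below the reach of prompt searches. The LHC coverage of the $LQD^c$ operators is surveyed in Ref. [1], and recent DV searches are reported in Ref. [2].

Cottin, Helo, Hernández-Pinto, Neill and Wang [3] studied $pp\to\tilde e_L^+\tilde e_L^-\to e^+e^-\tilde\chi_1^0\tilde\chi_1^0$, followed by displaced neutralino decays through $\lambda'_{111}$. For the high-luminosity LHC (HL-LHC) with 3000 fb$^{-1}$, they find sensitivity to selectron masses up to about 1.25 TeV and to couplings of order $10^{-7}$, with none below $10^{-8}$. To our knowledge this is still the strongest main-detector projection for this scenario at small coupling.

Their benchmark places the sneutrino at 10 TeV. In the Minimal Supersymmetric Standard Model (MSSM), however, the sneutrino is nearly degenerate with the left selectron [4]. The resulting production channels are well known [5]. They have been included in studies of prompt RPV bino decays [6,7] and of displaced decays of light sneutrinos [8].

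In this work we determine their effect on the DV reach. Rescaling the cross section is not sufficient, because the sneutrino also changes the neutralino lifetime, its decay products and the number of electrons available to the trigger. Our main result, Eq. (3.5), accounts for all of these effects and needs no long-lifetime expansion. It follows the spirit of simulation-free recasting [9], and uses an inequality form of the familiar lifetime scaling laws [10]. We perform no simulation. All numbers follow from the formulae below and from published inputs.

Section 2 gives the decay widths and production rates. Section 3 states the detector assumptions and derives the bound on the yield. Section 4 presents the sensitivities, and Section 5 concludes. Appendix A recasts a CMS displaced-jets search, and Appendix B examines the published acceptance.

## 2 Model and benchmark scenario

We take the MSSM with the single RPV term $W=\lambda'_{111}L_1Q_1D_1^c$. The light states are a bino $\tilde\chi_1^0$ and the doublet $(\tilde\nu_e,\tilde e_L)$, and all other superpartners are decoupled. We write

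$$\lambda'=\lambda'_{111},\qquad M=m_{\tilde e_L},\qquad m=m_{\tilde\chi_1^0}.$$

We consider $M\gtrsim0.5$ TeV and $\lambda'\lesssim10^{-3}$.

The two sleptons share one soft mass, so at tree level [4]

$$m_{\tilde\nu}^2=M^2-m_W^2|\cos2\beta|\qquad(\tan\beta\ge1).\tag{2.1}$$

The splitting is at most 6.5 GeV at $M=0.5$ TeV. Except where the sneutrino is the LSP, we set $m_{\tilde\nu}=M$ and neglect gauge-boson masses in propagators. The corrections are of relative order $m_Z^2/(M^2-m^2)$. The sleptons then decay promptly and with identical kinematics, $\tilde e_L\to e\tilde\chi_1^0$ and $\tilde\nu\to\nu\tilde\chi_1^0$.

### 2.1 Neutralino decay

Selectron exchange gives $\tilde\chi_1^0\to e^-u\bar d$, and sneutrino exchange gives $\tilde\chi_1^0\to\nu d\bar d$. Together with their conjugates, we call these the electron and neutrino modes. General matrix elements are given in Ref. [11].

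The bino couples to both members of the doublet with strength $g'/\sqrt2$. For each final state, the spin-averaged squared amplitude is therefore

$$\overline{|\mathcal M|^2}=\frac34\,g'^2\lambda'^2\,\frac{s(m^2-s)}{(M^2-s)^2},$$

where $s$ is the squared mass of the quark pair. Multiplying by the phase-space factor $(m^2-s)/(256\pi^3m^3)$ and adding the conjugate state gives

$$\frac{d\Gamma_e}{ds}=\frac{d\Gamma_\nu}{ds}=\frac{3g'^2\lambda'^2}{512\pi^3m^3}\,\frac{s(m^2-s)^2}{(M^2-s)^2}.\tag{2.2}$$

With $r=m^2/M^2$, the integral is

$$\Gamma_e=\Gamma_\nu=\frac{g'^2\lambda'^2m^5}{2048\pi^3M^4}F(r),\qquad F(r)=\frac{6}{r^4}\Big[6r-5r^2+2(1-r)(3-r)\ln(1-r)\Big],\tag{2.3}$$

where $F=1+4r/5+O(r^2)$.

Benchmark B2 of Ref. [3] has $M=500$ GeV, $m=100$ GeV and $\lambda'=10^{-4}$. For $g'=0.357$, Eq. (2.3) gives $\Gamma_e=3.32\times10^{-15}$ GeV, or a decay length of 59 mm. This agrees with the value quoted there. The total width with the sneutrino included is twice as large, $\Gamma=2\Gamma_e$.

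### 2.2 Slepton production

We label the Drell–Yan channels by their number $n$ of prompt electrons:

$$n=2:\ \tilde e_L^+\tilde e_L^-,\qquad n=1:\ \tilde e_L^+\tilde\nu,\ \tilde e_L^-\tilde\nu^*,\qquad n=0:\ \tilde\nu\tilde\nu^*.$$

At leading order they have the common form

$$\frac{d\sigma_n}{dx_1\,dx_2\,d\cos\theta}=\frac{g^4\sin^2\theta}{6144\pi\hat s}\left(1-\frac{4M^2}{\hat s}\right)^{3/2}w_n(x_1,x_2).\tag{2.4}$$

In units of $g^2/4$, the neutral-current coupling for a given quark chirality is $4T_3^qT_3^{\tilde\ell}-2Y_q\tan^2\theta_W$. The charged-current coupling is $2V_{ud}$. We square these and sum over chiralities, using $\tan^2\theta_W=0.30$ and $|V_{ud}|=0.974$. In terms of the luminosities $L_{q\bar q'}=q(x_1)\bar q'(x_2)+(1\leftrightarrow2)$,

$$\begin{aligned}
w_2&=1.37\,(L_{u\bar u}+L_{c\bar c})+0.85\,(L_{d\bar d}+L_{s\bar s}+L_{b\bar b}),\\
w_0&=0.97\,(L_{u\bar u}+L_{c\bar c})+1.25\,(L_{d\bar d}+L_{s\bar s}+L_{b\bar b}),\\
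w_1&\ge3.79\,(L_{u\bar d}+L_{d\bar u}).
\end{aligned}\tag{2.5}$$

We assume three properties of the proton at the relevant momentum fractions:

$$u\ge d,\qquad\bar d\ge\bar u,\qquad L_{s\bar s}+L_{c\bar c}+L_{b\bar b}\le\tfrac13L_{d\bar d}.\tag{2.6}$$

The first is the valence excess, and the second is the measured sea asymmetry [12]. The third expresses the suppression of sea–sea annihilation at $\sqrt{\hat s}\ge1$ TeV.

The third property gives $w_2\le1.37\,(L_{u\bar u}+L_{d\bar d})$, since $0.85+1.37/3<1.37$. The first two give

$$L_{u\bar d}+L_{d\bar u}-L_{u\bar u}-L_{d\bar d}=(u-d)(x_1)\,(\bar d-\bar u)(x_2)+(1\leftrightarrow2)\ge0 .$$

Hence $w_1/w_2\ge3.79/1.37$. Comparing the first two lines of Eq. (2.5) term by term bounds $w_0/w_2$. We obtain

$$\frac{w_1}{w_2}\ge2.76,\qquad0.70\le\frac{w_0}{w_2}\le1.48,\qquad\sigma_{\rm tot}\equiv\sum_n\sigma_n\ge4.46\,\sigma_2.\tag{2.7}$$

The bounds on the weights hold at each point of phase space. They therefore survive any weighting by the DV acceptance. QCD corrections act on the quark current and are common to the three channels to good accuracy.

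## 3 Signal yield and event selection

We retain the selection of Ref. [3], which is based on the ATLAS search [13]. The trigger requires one prompt or displaced electron with $p_T>25$ GeV and $|\eta|<2.47$. At least one DV must satisfy $4<r_{\rm DV}<300$ mm and $|z_{\rm DV}|<300$ mm, with five or more displaced tracks and $m_{\rm DV}\ge10$ GeV. Because the selection is unchanged, so is the background.

### 3.1 Detector response

We make three assumptions.

1. The two neutralino decays are reconstructed independently. Electron-mode vertices have the same efficiency as in Ref. [3], with arbitrary dependence on position and kinematics.
2. At a given neutralino momentum and decay position, a neutrino-mode vertex is accepted at least $\kappa$ times as often as an electron-mode vertex, where $0\le\kappa\le1$.
3. The trigger response factorizes. A prompt electron fails to trigger with probability $f_p$, and an electron from an accepted DV fails with probability $f_d$.

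The trigger parameters can be estimated from Table 2 of Ref. [3]. In benchmark B3, where the neutralinos mostly leave the tracker, 1.98% of events fail the trigger. Equating this to $f_p^2$ gives $f_p=0.14$. In the shorter-lived benchmarks B1 and B2, the failure rates are 0.33% and 0.21%. Equating these to $f_p^2f_d^2$ gives $f_d=0.41$ and $0.33$.

We adopt $f_d=0.4$. We use the more cautious value $f_p=0.2$ when the electron energy in the slepton frame, $E^*=(M^2-m^2)/2M$, exceeds 100 GeV. For a slepton at rest with $E^*=100$ GeV, the $p_T$ threshold removes only 3% of the electrons.

The neutrino mode has the same quark kinematics as the electron mode and lacks only the electron track. For $M\to\infty$, Eq. (2.2) gives the density $12x(1-x)^2$ for $x=s/m^2$, and a finite $M$ moves weight to larger $x$. Thus

$$P(\sqrt s<\mu)\le6\,(\mu/m)^4.\tag{3.1}$$

For $m\ge300$ GeV, over 92% of the quark pairs are heavier than 100 GeV, far above the vertex thresholds. We therefore take $\kappa\simeq1$ for heavy neutralinos, but also give results down to $\kappa=0$.

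### 3.2 Lower bound on the yield

Fix $M$, $m$, the collision energy and the luminosity $\mathcal L$. Let $N_0(\lambda'_0)$ be the yield in the selectron-only scenario of Ref. [3], and $N(\lambda')$ the yield for the complete doublet. The corresponding total widths are

$$\Gamma_0=\Gamma_e(\lambda'_0),\qquad\Gamma=\rho\,\Gamma_0,\qquad\rho=2(\lambda'/\lambda'_0)^2 .$$

We take $\rho\le1$.

First fix the momenta of the prompt leptons and the neutralinos. By Section 2, their distribution at given $x_1,x_2$ is the same in all three channels, as are the neutralino polarizations. The two neutralinos decay independently, because their parents are scalars.

Let $h_i(t)\in[0,1]$ be the probability that an electron-mode decay of neutralino $i$ at proper time $t$ gives an accepted DV. It does not depend on the coupling. Averaged over decay times, the probability is

$$v_i(\Gamma)=\int_0^\infty dt\;\Gamma e^{-\Gamma t}\,h_i(t).$$

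Since $e^{-\rho\Gamma_0t}\ge e^{-\Gamma_0t}$,

$$v_i(\rho\Gamma_0)\ge\rho\,v_i(\Gamma_0).\tag{3.2}$$

The probability of at least one success in two independent trials is $U(x,y)=x+y-xy$. It increases with each argument, and for $0\le\alpha\le1$,

$$U(\alpha x,\alpha y)-\alpha U(x,y)=\alpha(1-\alpha)xy\ge0 .$$

Write $U_0=U\big(v_1(\Gamma_0),v_2(\Gamma_0)\big)$. Removing the trigger requirement can only increase the selectron-only yield, so

$$N_0(\lambda'_0)\le\mathcal L\int d\sigma_2\;U_0.\tag{3.3}$$

Now consider channel $n$ of the doublet, where each decay mode has branching ratio $1/2$. There are two cases.

- With probability $1-f_p^n$, a prompt electron triggers. Any accepted vertex then suffices, and neutralino $i$ supplies one with probability at least $\tfrac12(1+\kappa)\,v_i(\Gamma)$.
- With probability $f_p^n$, no prompt electron triggers. Neutralino $i$ supplies an accepted vertex whose own electron triggers with probability $\tfrac12(1-f_d)\,v_i(\Gamma)$.

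Applying Eq. (3.2) and the two properties of $U$ in each case, the event is selected with probability at least $\tfrac12\rho\,a_nU_0$, where

$$a_n=(1-f_p^n)(1+\kappa)+f_p^n(1-f_d)\ge0 .$$

Summing over channels gives

$$N(\lambda')\ge\left(\frac{\lambda'}{\lambda'_0}\right)^2\mathcal L\sum_na_n\int d\sigma_n\;U_0.\tag{3.4}$$

Finally we insert the pointwise bounds (2.7) and use Eq. (3.3). For every $\lambda'\le\lambda'_0/\sqrt2$,

$$\boxed{\;N(\lambda')\ge G\left(\frac{\lambda'}{\lambda'_0}\right)^2N_0(\lambda'_0),\qquad G=a_2+2.76\,a_1+0.70\,a_0.\;}\tag{3.5}$$

The tracker geometry, the efficiency maps and the boost spectrum enter only through $N_0$. Table 1 lists values of $G$.

| Detector response | $\kappa$ | $f_p$ | $f_d$ | $G$ | $\sqrt G$ |
|---|---|---|---|---|---|
| Nominal | 1 | 0.2 | 0.4 | 7.1 | 2.6 |
| Reduced neutrino-mode efficiency | 0.8 | 0.2 | 0.4 | 6.4 | 2.5 |
| No neutrino-mode vertices | 0 | 0.2 | 0.4 | 3.9 | 1.9 |
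| No neutrino-mode vertices, prompt trigger only | 0 | 0.2 | 1 | 3.1 | 1.7 |
| Prompt electrons too soft to trigger | any | 1 | 0.4 | 2.6 | 1.6 |

**Table 1.** The gain in yield, $G$, and in coupling reach, $\sqrt G$, both rounded down.

## 4 LHC sensitivity with displaced-vertex searches

As in Ref. [3], we take $\mathcal L=3000$ fb$^{-1}$ and zero background, so that three signal events define the 95% C.L. reach.

### 4.1 Sensitivity to $\lambda'_{111}$

Suppose that $(M,m,\lambda'_0)$ lies in the sensitivity region of Ref. [3], so that $N_0\ge3$. Every entry of Table 1 has $G>2$. Equation (3.5) then gives $N\ge3$ throughout

$$\frac{\lambda'_0}{\sqrt G}\le\lambda'\le\frac{\lambda'_0}{\sqrt2}.\tag{4.1}$$

The lower boundary of the region therefore moves down by a factor of at least $\sqrt G$, which is 2.6 for the nominal response. It improves in every case in Table 1. The upper boundary can also move down, because the neutralino is shorter-lived, but by no more than $\sqrt2$.

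These factors compare the two scenarios at the same energy, luminosity and perturbative order. They also hold for any other event threshold, so they do not rely on the zero-background assumption.

As an example, benchmark B3 has $M=500$ GeV, $m=100$ GeV, $\lambda'_0=10^{-5}$ and an efficiency of 0.62% [3]. With $\sigma_2=0.47$ fb at 13 TeV [14], this gives $N_0=8.7$. The yield there scales as $\lambda'^2$, so the selectron-only reach is about $5.9\times10^{-6}$. Equation (3.5) extends it to $2.3\times10^{-6}$ for $\kappa=0.8$, and to $3.0\times10^{-6}$ for $\kappa=0$.

Wherever this quadratic scaling holds, the nominal response reaches the published lower boundary with $3000/G\simeq420$ fb$^{-1}$.

### 4.2 Reach in the slepton mass

Table 1 of Ref. [7] gives the sum of the three Drell–Yan channels at 14 TeV and NLO+NLL accuracy. For three degenerate generations, the values are 0.0381, 0.0196 and 0.0029 fb at $M=1.30$, 1.45 and 1.80 TeV. We divide by three and interpolate logarithmically between the outer points:

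$$\sigma_{\rm tot}(M)\simeq12.7\ {\rm ab}\times\exp\left(-\frac{M-1.3\ {\rm TeV}}{194\ {\rm GeV}}\right).\tag{4.2}$$

This lies 10% below the tabulated middle point.

To use the total cross section, we write $a_n=1+\kappa-f_p^n(\kappa+f_d)$ and bound the channel average of $f_p^n$. For $f_p=0.2$, this average is largest when $w_1/w_2$ is smallest and $w_0/w_2$ is largest. Equation (2.7) gives

$$\frac{\sum_nw_nf_p^n}{\sum_nw_n}\le\frac{0.04+0.2\times2.76+1.48}{1+2.76+1.48}<0.40 .$$

Equation (3.4) with $\rho=1$ and $f_d=0.4$ becomes

$$N\ge(0.42+0.30\,\kappa)\;\mathcal L\,\sigma_{\rm tot}\,\langle U_0\rangle,\tag{4.3}$$

where the average is over all produced events.

We choose $m=M/5$ and $c\tau=59$ mm, as in benchmark B2, and assume that its efficiency carries over to larger $M$:

$$\langle U_0\rangle\ge0.312 .$$

We expect this to be conservative. At fixed $m/M$, heavier sleptons are less boosted and the vertices contain more tracks. Ref. [3] likewise finds that the efficiency grows with the neutralino mass.

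For $\kappa=1$, three events require $\sigma_{\rm tot}\ge4.45$ ab. The reach is therefore

$$m_{\tilde e_L}\simeq1.5\ {\rm TeV},\tag{4.4}$$

attained at $m\simeq300$ GeV and $\lambda'\simeq4\times10^{-5}$. For $\kappa=0$ it is 1.4 TeV. A 30% reduction of the cross section would lower either value by 70 GeV.

The gain does not come from the higher collision energy or the QCD corrections. With the same inputs, selectron pairs alone give at most 2.7 events at 1.3 TeV, since $\sigma_2\le\sigma_{\rm tot}/4.46$.

Moreover, $\tfrac12G\times0.312=1.1$ for the nominal response. The number of *selected* doublet events at this lifetime thus exceeds the number of selectron pairs *produced*, so no refinement of a selectron-only search could match it. For the doublet, fewer than three pairs are produced above 1.8 TeV, which limits any further improvement.

### 4.3 Beyond the kinematic threshold

For $m>m_{\tilde\nu}$ the sneutrino is the LSP. This region contains all neutralino masses above $M$, where the search of Ref. [3] has no sensitivity. For $\tan\beta\ge3$ and $M\lesssim0.6$ TeV, Eq. (2.1) shows that it also contains the 4 GeV selectron–neutralino splittings considered there.

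The sneutrino decays to $d\bar d$ with

$$\Gamma_{\tilde\nu}=\frac{3\lambda'^2m_{\tilde\nu}}{16\pi},\qquad c\tau_{\tilde\nu}=66\ {\rm mm}\left(\frac{10^{-8}}{\lambda'}\right)^2\frac{500\ {\rm GeV}}{m_{\tilde\nu}}.\tag{4.5}$$

All three production channels then lead to two displaced dijets. Appendix A recasts the CMS search for this final state [15], with the results in Table 2. These are limits from 132 fb$^{-1}$ of existing data, and they extend below $10^{-8}$.

| $m_{\tilde\nu}$ | $\sigma_{\rm tot}$ used (13 TeV) | Excluded $c\tau_{\tilde\nu}$ | Excluded $\lambda'_{111}$ |
|---|---|---|---|
| 0.5 TeV | 2 fb | 2 mm to 1.3 m | $2.3\times10^{-9}$ to $5.7\times10^{-8}$ |
| 0.9 TeV | 0.09 fb | 2 mm to 0.28 m | $3.7\times10^{-9}$ to $4.2\times10^{-8}$ |

**Table 2.** Ranges excluded at 95% C.L. for a sneutrino LSP and $\tan\beta\ge3$, under the efficiency assumption of Appendix A.

## 5 Conclusions

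A light left selectron in the MSSM comes with a light sneutrino. This doubles the width of a bino LSP decaying through $\lambda'_{111}$ and multiplies its production rate by at least 4.46. Equation (3.5) combines these effects with the changes in trigger and vertex efficiency, at any lifetime.

For the nominal detector response, the HL-LHC reach in $\lambda'_{111}$ improves on Ref. [3] by a factor of at least 2.6. The mass reach rises from about 1.25 TeV to 1.5 TeV. For a sneutrino LSP, our recast of CMS data already excludes couplings as small as $2.3\times10^{-9}$.

The gain in coupling rests on the parton inequalities (2.6) and the response model of Section 3.1. The mass reach also assumes zero background and the B2 efficiency at higher masses. A detector simulation would determine $\kappa$ and test the factorization of the trigger.

## A Recast of the CMS displaced-jets search

CMS [15] considers a pair of long-lived neutral scalars produced through an off-shell $Z$, each decaying to a quark–antiquark pair. Cross sections above 0.07 fb are excluded at 95% C.L. for masses above 500 GeV and $2\le c\tau\le250$ mm. Ref. [16] pointed out that sneutrino pairs with an $LQD^c$ coupling realize this topology, and quoted the CMS bound. Here we add the selectron channels, extend the lifetime range and extract the limits on the coupling.

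For $\tan\beta\ge3$ and $m_{\tilde\nu}\le0.9$ TeV, Eq. (2.1) gives $\Delta=M-m_{\tilde\nu}\ge2.8$ GeV. The decay $\tilde e_L\to\tilde\nu\,\ell\bar\nu_\ell$ is a Fermi transition with width $G_F^2\Delta^5/(60\pi^3)$ per light lepton. The electron and muon channels alone make the selectron decay length shorter than 10 μm. Its direct RPV decay then has a branching ratio below 1% in the range of Table 2. Each selectron therefore yields a sneutrino and soft particles, either directly or through an intermediate neutralino.

We assume that the CMS efficiency applies to these events. This neglects the soft particles, the small differences in parton luminosity shapes between channels, and the difference between $d\bar d$ and the five-flavor mixture used by CMS.

For two long-lived particles, any selection efficiency has the form

$$\epsilon(\Gamma)=\Gamma^2\int_0^\infty dt_1\,dt_2\;e^{-\Gamma(t_1+t_2)}H(t_1,t_2),$$

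with $H\ge0$ independent of $\Gamma$. Hence $\epsilon/\Gamma^2$ cannot decrease as $\Gamma$ decreases. For $c\tau\ge250$ mm,

$$\epsilon(c\tau)\ge\epsilon(250\ {\rm mm})\left(\frac{250\ {\rm mm}}{c\tau}\right)^2 .$$

If $\sigma_{\rm tot}>0.07$ fb, the signal yield is therefore at least as large as an excluded one throughout

$$2\ {\rm mm}\le c\tau_{\tilde\nu}\le250\ {\rm mm}\,\sqrt{\sigma_{\rm tot}/0.07\ {\rm fb}}\,.\tag{A.1}$$

At 13 TeV, $\sigma_2=0.47$ fb for a mass of 0.5 TeV [14]. For 0.9 TeV, Ref. [17] gives 0.025 fb at 13.6 TeV, with a 14% parton-density uncertainty. It reports increases of up to 20% relative to 13 TeV, so we use $\sigma_2=0.021$ fb.

Multiplying by 4.46 and rounding down gives the cross sections in Table 2. The excluded ranges follow from Eqs. (A.1) and (4.5).

The lower endpoint in $\lambda'$ scales as $(m_{\tilde\nu}^2\sigma_{\rm tot})^{-1/4}$, which increases with mass. The upper endpoint scales as $m_{\tilde\nu}^{-1/2}$. The interval excluded at 0.9 TeV is thus excluded at every mass between 0.5 and 0.9 TeV.

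## B Estimate of the fiducial acceptance

This appendix is an estimate, and none of the results above uses it.

In the slepton frame, the neutralino is emitted isotropically with rapidity $\xi_*=\ln(M/m)$. If the slepton has Lorentz factor $\cosh\xi$, the neutralino Lorentz factor $\gamma$ is uniformly distributed between $\cosh(\xi-\xi_*)$ and $\cosh(\xi+\xi_*)$. Integrating over this interval gives

$$\left\langle\frac1{\sqrt{\gamma^2-1}}\right\rangle=\frac{\min(\xi,\xi_*)}{\sinh\xi\,\sinh\xi_*}.\tag{B.1}$$

The direction-averaged path length through the fiducial cylinder is

$$\bar\ell\simeq\left[300\left(\tfrac\pi4+\tfrac12\ln2\right)-2\pi\right]{\rm mm}=333\ {\rm mm}.$$

At long lifetimes, the fiducial probability per neutralino is approximately $\bar\ell/c\tau$ times Eq. (B.1). For B3, with $c\tau=5.9$ m and slepton Lorentz factors of 1.5–2.5, this is 1.6–2.0%. For two neutralinos it is 3.2–4.0%.

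The published fiducial fraction is 2.11% [3], with a statistical error of 0.14 percentage points. This suggests that the cutflow may count only one neutralino per event, which we cannot establish without the analysis code.

Equation (3.3), and hence our bound, holds in either case. If only one neutralino was counted, using both would raise the gain in coupling to about 3.8 and the mass reach to about 1.6 TeV.

## References

[1] H. K. Dreiner et al., *The ABC of RPV III*, arXiv:2608.21033.

[2] ATLAS Collaboration, arXiv:2601.05664, arXiv:2603.01991 and arXiv:2603.12051.

[3] G. Cottin, J. C. Helo, F. Hernández-Pinto, N. A. Neill and Z. S. Wang, JHEP 09 (2025) 102, arXiv:2505.06365.

[4] S. P. Martin, *A supersymmetry primer*, arXiv:hep-ph/9709356.

[5] H. Baer, C.-H. Chen, F. Paige and X. Tata, Phys. Rev. D 49 (1994) 3283.

[6] I. Lara, D. E. López-Fogliani and C. Muñoz, arXiv:1810.12455.

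[7] A. Choudhury, A. Mondal, S. Mondal and S. Sarkar, arXiv:2310.07532.

[8] I. Lara et al., arXiv:1804.00067.

[9] H. K. Dreiner et al., arXiv:2306.14700.

[10] S. Knapen and S. Lowette, arXiv:2212.03883.

[11] H. K. Dreiner, P. Richardson and M. H. Seymour, JHEP 04 (2000) 008.

[12] NuSea Collaboration, Phys. Rev. D 64 (2001) 052002; SeaQuest Collaboration, Nature 590 (2021) 561.

[13] ATLAS Collaboration, Phys. Rev. D 97 (2018) 052012, arXiv:1710.04901.

[14] ATLAS Collaboration, Eur. Phys. J. C 80 (2020) 123, arXiv:1908.08215.

[15] CMS Collaboration, Phys. Rev. D 104 (2021) 012015, arXiv:2012.01581.

[16] B. Bhattacherjee et al., arXiv:2112.04518.

[17] J. Fiaschi, B. Fuks, M. Klasen and A. Neuwirth, arXiv:2304.11915.
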